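\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\RG}{\R_{\mathcal G}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{O-minimality of canonical products with variable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(s,x)$ be the canonical product with zeros $-n^s$ ($n>0$), viewed as a function of both $s>0$ and $x>0$. We determine the intervals $I$ for which the restriction of $W$ to $I\times(0,\infty)$ is o-minimal over $\RG$, the real field with multisummable series, and over $\Ran$. Over $\RG$ the condition is that the closure of $I$ lie in $(0,2]$. Over $\Ran$ it is that the closure avoid $0,4,6,8,\dots$. In each case all admissible restrictions lie in one o-minimal structure, and every other restriction defines $\Z$. The case $I=(1,2)$ answers a question of Miller and Speissegger.
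\end{abstract}

\keywords{o-minimal, Weierstrass product, quasianalytic class, Stokes phenomenon, Pfaffian closure}

\maketitle

\section{Introduction}

This paper concerns the definability theory of a classical family of entire functions, with the parameter of the family treated as a variable. We work over $\rbar$, the real field with a constant for each real number, and take basic o-minimality for granted. We write $\Ran$ for the expansion of $\rbar$ by restricted analytic functions, and $\RG$ for the larger structure that van den Dries and Speissegger~\cite{DS} built from multisummable series. Our $\N$ contains $0$, so $2\N+4=\{4,6,8,\dots\}$.

For $s,x>0$, put
\[
W(s,x)=\prod_{n>0}\Bigl(1+\frac{x}{n^s}\Bigr)\exp\Biggl(\sum_{k=1}^{\lfloor1/s\rfloor}\frac{(-x)^k}{kn^{sk}}\Biggr).
\]
Let $W_s=W(s,\cdot)$, and for $I\subseteq(0,\infty)$ let $W_I$ be the restriction of $W$ to $I\times(0,\infty)$.

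Miller and Speissegger~\cite[Theorems~1.2 and~1.3]{MS} proved that $(\RG,e^x)$ defines $W_s$ for each fixed $s\in[1,2]$. They also proved~\cite[Theorem~1.4]{MS} that $(\RG,W_s)$ defines $\Z$ if $s>2$, and that $(\rbar,W_s)$ does so if $s\in2\N+4$. In a remark after the proof of their Theorem~1.2, they raise and leave open the question of what happens when $s$ varies, that is, of the nature of $(\RG,W_{(1,2)})$. The later work on multisummability and o-minimality known to us, such as~\cite{PS,RSeS}, deals with fixed orders of summability, whereas here the order depends on~$s$.

Our main result treats every range of $s$ that is possible.

\begin{theorem}\label{main}
The following structures are o-minimal:
\begin{enumerate}
\item $\bigl(\RG,e^x,(W_{[a,2]})_{0<a<2}\bigr)$;
\item $\bigl(\Ran,e^x,(W_J)_J\bigr)$, where $J$ ranges over all compact intervals contained in $(0,\infty)\setminus(2\N+4)$.
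\end{enumerate}
\end{theorem}

Taking the intervals in~(2) to be points gives the main conjecture of~\cite{MS}. That special case gives no bounds that are uniform in $s$, while Theorem~\ref{main} does. For example, uniform finiteness yields:

\begin{cor}
Let $J\subseteq(0,\infty)\setminus(2\N+4)$ be compact and $d,n\in\N$. There is a bound, depending only on $J$, $d$ and $n$, for the number of isolated positive zeros of $p\bigl(x,W_{s_1}(x),\dots,W_{s_n}(x)\bigr)$, where $s_1,\dots,s_n\in J$ and $p$ is a real polynomial of degree at most $d$.
\end{cor}

Neither part of Theorem~\ref{main} can be extended to any further interval.

\begin{theorem}\label{sharp}
Let $\mathcal I$ be a collection of intervals in $(0,\infty)$, points being allowed. Closures are taken in $\R$.
\begin{enumerate}
\item If each $I\in\mathcal I$ has its closure in $(0,2]$, then $(\RG,(W_I)_{I\in\mathcal I})$ is o-minimal. Otherwise it defines $\Z$.
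\item If each $I\in\mathcal I$ has its closure in $(0,\infty)\setminus(2\N+4)$, then $(\Ran,(W_I)_{I\in\mathcal I})$ is o-minimal. Otherwise it defines $\Z$.
\end{enumerate}
\end{theorem}

The definability theorem of~\cite{MS} extends to $0<s<1$, but it has no uniform version. A new o-minimal structure is therefore needed even for $W_{(1,2)}$.

\begin{theorem}\label{new}
If $0<s\leq2$, then $(\RG,e^x)$ defines $W_s$. If $0<a<2$, then $W_{(a,2)}$ is not definable in $(\RG,e^x)$, nor even in the Pfaffian closure of $\RG$.
\end{theorem}

Here is the plan. Up to terms definable in $(\Ran,e^x)$, the function $\log W(s,1/u)$ is a smooth function $\Phi(s,u)$ with a divergent expansion in $u$. For $s<2$ it is the Borel sum of that expansion. For $s\geq2$ it is not, and at $s=2$ two singular directions meet the positive real axis. We use the Stokes phenomenon to show that, for $s\geq2$, the derivatives of the expansion along formal curves satisfy only trivial relations. Flat changes of $\Phi$ then do no harm to quasianalyticity. One obstacle remains: $\Phi(2,\cdot)$ is flat and nonzero, so no polynomially bounded structure defines $\Phi$ on $(1,2)\times(0,1)$. We place two differential expressions in $\Phi$ in such a structure, and recover $\Phi$ from a Pfaffian system.

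Several ideas are borrowed. The passage from nontrivial Stokes data to transcendence, and from there to o-minimality, is due to Rolin, Sanz and Sch\"afke~\cite{RSS} for solutions of ordinary differential equations; see also~\cite{LSS}. The use of incompatible structures in the proof of Theorem~\ref{new} is theirs too. No differential equation is available to us, and we handle derivatives of all orders at several points, as in Le Gal's work on generic functions~\cite{LG}. Our iteration of the Stokes jump is a concrete form of \'Ecalle's passage to the logarithm of the Stokes automorphism~\cite{E}. Closure under difference quotients is the defining property of the Fermat theories of Dubuc and Kock~\cite{DK}.

\section{Proofs}

``Smooth'' means $C^\infty$. A function of $t$ is \emph{flat} if it is $O(\abs t^n)$ as $t\to0$ for every $n$. A complex-valued function is definable if its real and imaginary parts are. We rely on three known results.

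\smallskip
(A) \emph{Multisummable functions} (\cite[\S2 and Theorem~A]{DS}, following Tougeron~\cite{T}; see also~\cite[\S4]{PS}). Given $R\in(0,\infty)^m$, $\chi\in(\pi/2,\pi)$ and a finite set of exponents $k\in[0,\infty)^m$, let $\Omega_n$ consist of all $z\in\C^m$ such that $\abs{z_j}<R_j$ for all $j$ and, for each of the given $k$,
\[
\sum_jk_j\abs{\arg z_j}<\chi\qquad\text{or}\qquad\prod_j(\abs{z_j}/R_j)^{k_j}<\frac1{n+1}.
\]
A \emph{$\mathcal G$-function} is a sum $\sum_nf_n$, where $f_n$ is holomorphic on $\Omega_n$ and $\sup\abs{f_n}=O(e^{-cn})$ for some $c>0$. (In those that we construct, each $k_j$ is $0$ or at least $1$.) Such a function is smooth on $\prod[0,R_j)$ and is asymptotic to its Taylor expansion on small sectors. Its partial derivatives are $\mathcal G$-functions after a slight decrease of $R$ and $\chi$. The structure $\RG$ is generated by the real-valued restrictions to $[0,1]^m$ of $\mathcal G$-functions with all $R_j>1$. It expands $\Ran$ and is o-minimal and polynomially bounded. In particular, a flat germ at $0^+$ that is definable in $\RG$ is zero.

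\smallskip
(B) \emph{Quasianalytic classes} (Rolin, Speissegger and Wilkie~\cite{RSW}). Let $\D_n$ ($n\in\N$) be algebras of smooth germs at $0\in\R^n$ that contain the polynomials and are closed under composition, implicit functions, partial derivatives, and division by a coordinate whenever the quotient is smooth. Call a function $f$ on an open set \emph{locally $\D$} if the germ of $x\mapsto f(a+x)$ is in $\D$ for each $a$ in its domain. Let $\R_\D$ be the expansion of $\rbar$ by the restrictions of such functions to compact boxes. If $\D_1$ has no nonzero flat element, then $\R_\D$ is o-minimal and polynomially bounded.

Indeed, the locally $\D$ functions inherit the closure properties. If such a function has zero Taylor series at the center of a ball in its domain, then it vanishes on each diameter, by connectedness, and so on the ball. Thus conditions (C1)--(C7) of~\cite{RSW} hold, and \cite[Theorems~5.2 and~5.4]{RSW} apply.

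\smallskip
(C) \emph{Pfaffian closure} (Speissegger~\cite{S}). Each o-minimal expansion $\mathfrak R$ of $\rbar$ has an o-minimal expansion $\mathcal P(\mathfrak R)$, obtained by repeatedly adjoining Rolle leaves. It defines every $C^1$ function $f$ on a definable connected open set $U$ that satisfies a system $\partial_jf=F_j(x,f)$, for all $j$, with definable $C^1$ functions $F_j$ on $U\times\R$. In particular, it defines $e^x$. By construction, if $\mathfrak R'$ expands $\mathfrak R$, then $\mathcal P(\mathfrak R')$ expands $\mathcal P(\mathfrak R)$.

\smallskip
We begin with the analysis. For $s>0$ and $u\geq0$, put
\begin{equation}\label{phi}
\Phi(s,u)=\sum_{\pm}\int_0^{\infty e^{i\beta_\pm}}\frac{\log(1+uz^s)}{e^{\mp2\pi iz}-1}\,dz,
\end{equation}
where $0<\pm\beta_\pm<\min(\pi,\pi/s)$ and the logarithm is continued along the ray from the value $0$ at $z=0$. The choice of $\beta_\pm$ is immaterial. Put also
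\[
\hPhi(s,u)=\sum_{k>0}\frac{(-1)^{k+1}}k\zeta(-sk)u^k .
\]
The computation in the next proof is classical; compare the account of Barnes's formulas in~\cite[\S2]{MS}.

\begin{proposition}\label{formula}
The function $\Phi$ is analytic for $u>0$ and smooth for $u\geq0$, with Taylor expansion $\hPhi$ along $u=0$. We have $\Phi(2,u)=\log(1-e^{-2\pi/\sqrt u})$. If $I$ is an interval with compact closure in $(0,\infty)$, then $W_I$ and the restriction of $\Phi$ to $I\times(0,1)$ are interdefinable over $(\Ran,e^x)$.
\end{proposition}

\begin{proof}
Analyticity is clear from~\eqref{phi}. For $m\in\N$, $m<c<m+1$ and $\abs{\arg Z}<\pi$,
\begin{equation}\label{mellin}
\log(1+Z)+\sum_{k=1}^m\frac{(-Z)^k}k=\frac1{2\pi i}\int_{\re v=c}\frac{\pi Z^v\,dv}{v\sin\pi v}.
\end{equation}
Rotating the rays to the imaginary axis and using the functional equation of $\zeta$ gives, for $\re a>0$,
\begin{equation}\label{moments}
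\sum_\pm\int_0^{\infty e^{i\beta_\pm}}\frac{z^a\,dz}{e^{\mp2\pi iz}-1}
=-\frac{2\sin(\pi a/2)\Gamma(1+a)\zeta(1+a)}{(2\pi)^{1+a}}=\zeta(-a).
\end{equation}
Hence
\[
\Phi(s,u)=\frac1{2\pi i}\int_{\re v=1/2}\frac{\pi\zeta(-sv)u^v\,dv}{v\sin\pi v}.
\]
All derivatives of $\zeta$ grow at most polynomially in vertical strips. Moving the line to the right therefore proves smoothness and gives the expansion.

Next, sum~\eqref{mellin} over $Z=x/n^s$, with $m=\lfloor1/s\rfloor$ and $c>1/s$, and move the line to $\re v=-1/2$. If $1/s\notin\N$, we obtain
\[
\log W(s,x)-\Phi(s,1/x)=\frac{\pi x^{1/s}}{\sin(\pi/s)}+\sum_{k=1}^m\frac{\zeta(sk)(-x)^k}k-\frac{\log x}2-\frac{s\log2\pi}2 .
\]
If $1/s=m$, the first term and the term $k=m$ are replaced by one of the form $x^m(a\log x+b)$. This happens for only finitely many $s\in I$, so the right side is definable in $(\Ran,e^x)$ on $I\times(0,\infty)$. The value of $\Phi(2,u)$ follows from $W_2(x)=\sinh(\pi\sqrt x)/(\pi\sqrt x)$.

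It remains to note that $\Ran$ defines $\log W$ on $I\times(0,1]$. For an integer $M>1/\inf I$, the function
\begin{equation}\label{genus}
\log W(s,x)+\sum_{1/s<k\leq M}\frac{\zeta(sk)(-x)^k}k
\end{equation}
is the logarithm of the product of genus $M$, and so is analytic near $\overline I\times[0,1]$.
\end{proof}

We need the sectorial sums of $\hPhi$ along families of curves. Below, $t$ is small with bounded argument on the Riemann surface of the logarithm, and $\eta$ ranges over an arbitrary fixed complex polydisc. Call $f(t,\eta)$ \emph{good in the direction $\theta$} if it is holomorphic for $t$ in a sector around $\arg t=\theta$, has there an asymptotic expansion in nonnegative integer powers of $t$ that is uniform in $\eta$, and $(r,\eta)\mapsto f(re^{i\theta},\eta)$ is definable in $\RG$ for small $r>0$. By~(A), a $\mathcal G$-function whose exponents vanish in the variables $\eta$ is good in the direction $0$ on smaller polydiscs. (Split $\eta$ and $f$ into real and imaginary parts, translate and rescale.)

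Let $\sigma(t,\eta)$ and $\varphi(t,\eta)=t^pU(t,\eta)$ be polynomials, where $p\geq1$, and $s_0=\sigma(0,\eta)$ and $U(0,\eta)$ are positive constants. Put $\kappa=p/s_0$. A direction $\theta\in\R$ is \emph{singular} if
\begin{equation}\label{singular}
\kappa\theta\pm\pi/2=k\pi/s_0
\end{equation}
for some sign and some odd integer $k$. If $\theta$ is not singular and $\arg t$ is near $\theta$, we shall see that~\eqref{phi} with $\beta_\pm=\pm\pi/2$ defines a holomorphic function of $(s,u)$ near $(\sigma,\varphi)$. We denote it by $\Phi^\theta$. If $s_0<2$, then $0$ is not singular and $\Phi^0$ agrees with $\Phi$ at real points. We write $\partial^\alpha=\partial_s^{\alpha_1}\partial_u^{\alpha_2}$.

\begin{proposition}\label{sums}
\leavevmode
\begin{enumerate}
\item If $\theta$ is not singular, then $(\partial^\alpha\Phi^\theta)(\sigma,\varphi)$ is good in the direction $\theta$, with expansion $(\partial^\alpha\hPhi)(\sigma,\varphi)$. It continues, with the same expansion, to a sector $\kappa\abs{\arg t-\theta}<\pi/2+\delta$ with $\delta>0$.
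\item For arbitrary $\theta$, let $\Phi^\pm$ be the continuations to the direction $\theta$ of $\Phi^{\theta\pm\delta}$, for small $\delta>0$. Then, near $(\sigma,\varphi)$,
\[
\Phi^+-\Phi^-=\sum\pm\sum_{n>0}\frac{e^{-nP}}n,\qquad P(s,u)=2\pi u^{-1/s}e^{i\pi(k/s\mp1/2)},
\]
where the outer sum is over the signs and odd $k$ that satisfy~\eqref{singular}.
\item Let $f$ be a $\mathcal G$-function of polyradius $R$. Let each $x_j(t,\eta)$ be either $0$ or a polynomial $t^{p_j}U_j$, where $p_j\geq0$, $U_j(0,\eta)$ is a positive constant and $x_j(0,\eta)<R_j$. Then $f(x(t,\eta))$ is good in all directions close to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It is enough to treat $\alpha=0$, since we may add $t^{p+1}\eta'$ to $\sigma$ and $t^{p+1}\eta''$ to $\varphi$ and differentiate in the new parameters.

As $z$ runs along the ray of argument $\beta$, the point $\log(\varphi z^\sigma)$ runs along a straight line from left to right. Since $(\sigma-s_0)\log t\to0$, it crosses the imaginary axis at height $s_0b+o(1)$, where $b=\kappa\arg t+\beta$. Let $b$ stay in a compact subset of a component of $\R\setminus(2\Z+1)\pi/s_0$, and $\pm\beta$ in a compact subset of $(0,\pi)$. Then $Z=\varphi z^\sigma$ stays away from $-1$. The corresponding integral in~\eqref{phi} is holomorphic, and by Cauchy's theorem it depends on the component but not on $\beta$. For $\Phi^\theta$ the two components are those of $\kappa\theta\pm\pi/2$. Rotating the rays as $\arg t$ varies gives the stated continuation. Along the rays,
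\[
\log(1+Z)+\sum_{0<k<n}(-Z)^k/k=O(\abs Z^n),
\]
so~\eqref{moments} gives the expansion.

For small $c>0$ we have $\abs Z\leq1/2$ when $\abs z\leq c\abs t^{-\kappa}$. Truncate the integrals at this radius and move them to the imaginary axis. The error is $O(\exp(-c'\abs t^{-\kappa}))$ with $c'>0$, and the result depends only on $\eta$ and the complex number $t$. So any two of our sums, for any directions, differ by $O(\exp(-c'\abs t^{-\kappa}))$ on common closed subsectors in $\C$.

For definability, substitute $e^{i\theta}t^d$ for $t$, with $d$ large. We then have $\kappa\geq2$ and finitely many bounded holomorphic functions on sectors that cover a punctured disc, with differences as above. One of them is the given function $f$, on $\kappa\abs{\arg t}<\pi/2+\delta$. Choose rays in the consecutive overlaps, all outside $\kappa\abs{\arg t}\leq\pi/2+\delta/2$. Add up Cauchy's formulas for the sectors of radius $\rho$ between these rays. This writes $f$ as a function holomorphic for $\abs t<\rho$ plus finitely many integrals
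\[
\frac1{2\pi i}\int\frac{h(\tau,\eta)\,d\tau}{\tau-t},\qquad h=O\bigl(\exp(-c'\abs\tau^{-\kappa})\bigr),
\]
taken along the rays from $0$ to radius $\rho$. Let $f_n$ be the contribution of $1/(n+2)\leq\abs{\tau/\rho}^\kappa\leq1/(n+1)$. It is holomorphic and $O(e^{-c''n})$ on the set $\Omega_n$ given by the radius $\rho/4$, the angle $\pi/2+\delta/2$ and the exponent $(\kappa,0,\dots,0)$. Thus $f$ is a $\mathcal G$-function.

(2) When $b$ increases through $k\pi/s_0$, the ray passes the zero $z_k=u^{-1/s}e^{i\pi k/s}$ of $1+uz^s$, and beyond $z_k$ the logarithm changes by $-2\pi i$. So the integral changes by
\[
-2\pi i\int_{z_k}^{\pm i\infty}\frac{dz}{e^{\mp2\pi iz}-1}=\pm\sum_{n>0}\frac{e^{\pm2\pi inz_k}}n .
\]

(3) Let $k$ be an exponent of $f$. If $k_j>0$ and $x_j=0$ for some $j$, the product condition in~(A) always holds. Otherwise put $k'=\sum k_jp_j$. Then
\[
\sum k_j\abs{\arg x_j}\leq k'\abs{\arg t}+o(1),\qquad\prod\abs{x_j}^{k_j}=O(\abs t^{k'}).
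\]
Hence, for small $\theta$ and large $d$, termwise substitution shows that $f(x(e^{i\theta}t^d,\eta))$ is a $\mathcal G$-function with exponents $(dk',0,\dots,0)$, a slightly smaller angle, and a small radius in $t$.
\end{proof}

We now define the class to which (B) will be applied. Two cases are handled together.
\begin{itemize}
\item[(an)] $S=(0,\infty)\setminus(2\N+4)$. The \emph{base germs} are the real analytic germs at the origin. Every direction is \emph{admissible}.
\item[($\mathcal G$)] $S=(0,2]$. The base germs are the real analytic germs, together with the germs of $f(x_1^2,\dots,x_m^2)$ at all points with $x_j^2<R_j$, translated to the origin, for real $\mathcal G$-functions $f$. Only the direction $0$ is admissible.
\end{itemize}
Put $H_{s_0}=\Phi$ for $s_0\neq2$. Let $H_2$ be any smooth function on a neighborhood of $(2,0)$ in $\{u\geq0\}$ such that
\begin{equation}\label{H2}
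H_2\text{ has Taylor expansion }\hPhi\text{ along }u=0,\qquad H_2(2,u)=0 .
\end{equation}
The \emph{generators} are the base germs and the germs $(a,w)\mapsto H_{s_0}(s_0+a,w^4)$ for $s_0\in S$. Close the set of generators under the difference quotients
\[
h\mapsto\frac{h(x_1,\dots,x_k,\dots,x_m)-h(x_1,\dots,x_k',\dots,x_m)}{x_k-x_k'} .
\]
Let $\mathcal O_n$ be the algebra generated by the compositions of the resulting germs with linear maps on $\R^n$. A \emph{regular system} is a tuple $Q(x,y)\in\mathcal O_{n+N}^N$ with $Q(0)=0$ and $\partial_yQ(0)$ invertible. Let $\D_n$ consist of the germs $f$ such that $f-f(0)$ is a coordinate of the solution $y(x)$, with $y(0)=0$, of a regular system.

\begin{proposition}\label{closure}
The $\D_n$ are algebras that contain the generators and have the closure properties listed in \textup{(B)}.
\end{proposition}

\begin{proof}
Clearly $\mathcal O_n\subseteq\D_n$. Joining systems gives closure under composition, and hence under sums, products and inversion of units. For an implicit function, add its equation to the system and count the variable being solved for among the unknowns.

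By telescoping, each $Q\in\mathcal O_n$ satisfies $Q(x)-Q(x')=\sum_k(x_k-x_k')Q_k(x,x')$ with $Q_k\in\mathcal O_{2n}$, and necessarily $Q_k(0)=\partial_kQ(0)$. Apply this to a regular system at $(x,y(x))$ and $(x',y(x'))$, where $x$ and $x'$ differ in one coordinate. The difference quotient of $y$ then solves a linear system with coefficients in $\D$ whose matrix is invertible at $0$. So $\D$ is closed under difference quotients. Setting $x_k'=x_k$ gives derivatives, and setting $x_k'=0$ gives division by $x_k$.
\end{proof}

The main task is to show that $\D_1$ has no nonzero flat element. This takes three preparatory results. The first compares the two sides of a direction.

Fix $\theta\in\R$. ``The ray'' means $t=re^{i\theta}$ with $r\to0^+$. Let $\K$ be the set of pairs $f=(f^+,f^-)$ of germs of holomorphic functions on sectors around the ray such that:
\begin{itemize}
\item $f^+$ and $f^-$ have a common asymptotic expansion in $\C((t))$;
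\item for all small $\delta>0$, the germs $r\mapsto f^\pm(re^{i(\theta\pm\delta)})$ are definable in $\RG$.
\end{itemize}
If the expansion is $0$, then $f^+=f^-=0$ by~(A) and analytic continuation. So $\K$ is a differential field, which we identify with a subfield of $\C((t))$. Convergent power series may be applied to those of its elements that vanish at $0$.

Put $\ell=\log t$. Let $\A$ be the differential ring of pairs generated by $\K$, $\ell$ and the $e^{k\ell}$ with $k\in\K\cap(\R+t\C[[t]])$. Both members of an element of $\A$ have the same expansion in monomials $t^a\ell^m$ ($a\in\R$, $m\in\N$). Moreover,
\begin{equation}\label{indep}
\parbox{0.8\linewidth}{the expansions of the $e^{k\ell}$, for $k$ distinct modulo $\Z$, are linearly independent over $\C((t))[\ell]$.}
\end{equation}
To see this, separate the exponents $a$ modulo $\Z$ to reduce to $k\in t\C[[t]]$, where it is the usual independence of exponentials in $\C((t))[[\ell]]$. It follows that elements of $\A$ are also determined by their expansions. Let $\F$ be the fraction field of $\A$. For nonzero $f\in\F$, both $f^+$ and $f^-$ are asymptotic to the same term $ct^a\ell^m$, with $c\neq0$ and $m\in\Z$.

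\begin{proposition}\label{transfer}
Let $b^\pm=\sum_{k=1}^nf_k^\pm\exp\omega_k^\pm$, where $f_k\in\F$, $\omega_k\in\A$, and $\re(\omega_k^--\omega_1^-)=O(\abs{\log r})$ on the ray. Suppose that $\exp(-\omega_1^-)\,(b^-)^{(d)}$ is flat on the ray for every $d\in\N$. Then $b^+=b^-=0$.
\end{proposition}

\begin{proof}
Put $h_k^\pm=f_k^\pm\exp\omega_k^\pm$. The Wronskian of a subfamily is the product of its exponentials and an element of $\F$, the same element for both signs. So the same subfamilies are linearly independent over $\C$ for both signs. Fix a maximal one, indexed by $B$, and write $h_k^\pm=\sum_{l\in B}c_{kl}^\pm h_l^\pm$. By Cramer's rule, the constant $c_{kl}^\pm$ equals $g_{kl}^\pm\exp(\omega_k^\pm-\omega_l^\pm)$ for some $g_{kl}\in\F$. If $g_{kl}\neq0$, the quotient of these two expressions tends to $1$. Hence $c_{kl}^+=c_{kl}^-$, and $b^\pm=\sum_{l\in B}c_lh_l^\pm$ with the same constants $c_l$.

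By Cramer's rule again, $c_l\exp\omega_l^-$ is a linear combination of derivatives of $b^-$ with coefficients from $\F$. These coefficients are bounded by powers of $r$, so the constant $c_l$ is flat, that is, zero.
\end{proof}

The second result is elementary. It is where the even integers $s\geq4$ are excluded.

\begin{proposition}\label{progressions}
Let $\xi_1,\dots,\xi_n\in\R[[t]]$ be distinct, with positive constant terms, and suppose that none is an integer or the reciprocal of an even integer. Put $X_j=(2\Z+1)\xi_j$ and $w=\sum_{j=1}^nB_j1_{X_j}$, where $B_0,\dots,B_n\in\C((t))$. If
\[
w(x+1)-w(x)+B_01_{1/2+\Z}(x)=0\qquad\text{for all }x\in\R[[t]]\setminus\Z,
\]
then $B_0=\dots=B_n=0$.
\end{proposition}

\begin{proof}
Since $w$ takes only finitely many values on $1/2+\Z$, we have $B_0=0$. So $w$ has period $1$ outside $\Z$. Discard the $j$ with $B_j=0$, and suppose that some remain.

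If some $\xi_j$ is not in $\Q$, let $\xi_1$ be the least such in the lexicographic order. Then $w(\xi_1)=B_1\neq0$. But each $X_j$ meets $\xi_1+\Z$ at most once, which contradicts periodicity.

Otherwise, write the $\xi_j$ in lowest terms, and let $a_1/b<\dots<a_m/b$ be those with the largest denominator $b$. Note that $b>1$. For $c$ prime to $b$, the value $w(c/b)$ is the sum of the $B_j$ with $j\leq m$ and $c/a_j$ an odd integer. So $w(a_1/b)\neq0$. If $b$ is odd, choose $c\equiv a_1\pmod b$ divisible by a power of $2$ that exceeds $a_m$. If $b$ is even, then all $a_j>1$, and we choose $c\equiv a_1\pmod b$ with $c\equiv1\pmod{a_1\cdots a_m}$. Either way $w(c/b)=0$, a contradiction.
\end{proof}

The third result is the heart of the matter, and needs some notation. Let $\hat y\in(t\R[[t]])^N$ be such that $t,\hat y_1,\dots,\hat y_N$ are linearly independent over $\R$. Fix finitely many distinct pairs $(\sigma_j,\varphi_j)$, called \emph{nodes}, where $\sigma_j$ is a number $s_j\in S$ plus a linear form in $(t,y)$, and $\varphi_j$ is the fourth power of a nonzero linear form in $(t,y)$. The nodes remain distinct when evaluated at $\hat y$. A node is \emph{low} if $s_j<2$, and \emph{high} otherwise.

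Take variables $z_{j\alpha}$ for $\alpha\in\N^2$, omitting those for which $\sigma_j$ is the constant $2$ and $\alpha_1=0$. Let $\mathcal B$ be the ring generated by the derivatives of base germs composed with linear maps of $(t,y)$. For $G\in\mathcal B[z]$, let $G[\hPhi]\in\R[[t,y]]$ be the result of substituting $(\partial^\alpha\hPhi)(\sigma_j,\varphi_j)$ for $z_{j\alpha}$. Define $G[\Phi^\pm]$ likewise, and $G[H]$ by using $H_{s_j}$ at the $j$th node. Suppose that $F\in\mathcal B[z]^N$ satisfies
\begin{equation}\label{system}
F[\hPhi](\hat y)=0,\qquad\det\partial_y\bigl(F[\hPhi]\bigr)(\hat y)\neq0 .
\end{equation}

For large $L$, choose $\gamma\in\R[t]^N$ with $\gamma\equiv\hat y\bmod t^{2L}$. The \emph{tube} is the set of points $y=\gamma(t)+t^L\eta$ with $\abs\eta<2$. On it, each of the finitely many nonzero linear forms under discussion is $t^p(c+O(t))$ with $c$ real and nonzero. So Proposition~\ref{sums} applies to the nodes, and the elements of $\mathcal B$ that occur are good in all directions near an admissible one.

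Let $M(t)$ be a polynomial matrix congruent modulo $t^L$ to the Jacobian matrix in~\eqref{system}. On the tube, $F[\hPhi]\equiv t^LM\eta\bmod t^{2L}$. If a map $F^*$ is holomorphic in $\eta$ and
\begin{equation}\label{newton}
F^*=t^LM\eta+O(t^{2L}),
\end{equation}
then $t^{-L}M^{-1}F^*=\eta+O(t)$, as $L$ exceeds the order of $\det M$. So for small $t$ the map $F^*$ has exactly one zero with $\abs\eta<1$. We call it \emph{the solution} of $F^*$. It is a simple zero, and so depends holomorphically on any variables on which $F^*$ does. If $F^*$ has the expansion $F[\hPhi]$, then comparison with the truncations of $\hat y$ shows that the solution has the expansion $\hat y$.

\begin{proposition}\label{key}
Assume~\eqref{system}, and let $G\in\mathcal B[z]$ satisfy $G[\hPhi](\hat y)=0$. Let $c$ be the row vector over $\R((t))$ such that $\partial_y(G[\hPhi])=c\,\partial_y(F[\hPhi])$ at $\hat y$, and put
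\[
a_{j\alpha}=\frac{\partial G}{\partial z_{j\alpha}}[\hPhi](\hat y)-c\,\frac{\partial F}{\partial z_{j\alpha}}[\hPhi](\hat y).
\]
Then $a_{j\alpha}=0$ for every high node $j$ and every $\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: the two solutions.} Fix an admissible direction $\theta$, and let $y^\pm$ be the solution of $F[\Phi^\pm]$. By Proposition~\ref{sums} and uniqueness, the coordinates of $(y^+,y^-)$ lie in $\K$, and so do the values there of the elements of $\mathcal B[z]$. In particular, $a_{j\alpha}\in\K$ and $G[\Phi^\pm](y^\pm)=0$.

Let $\mu$ index the terms of the outer sums in Proposition~\ref{sums}(2), for all nodes together. Write $j(\mu)$, $\epsilon_\mu$ and $P_\mu$ for the node, sign and exponent of such a term. The values $P_\mu^\pm$ of $P_\mu$ at $y^\pm$ form an element of $\A$, again denoted by $P_\mu$. On the ray, it is asymptotic to a positive multiple of a negative power of $r$. So $q_\mu^\pm=\exp(-P_\mu^\pm)$ is flat on a sector around the ray. Put
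\[
T_\mu(n)=e^{nP_\mu}\sum_\alpha a_{j(\mu)\alpha}\,\partial^\alpha e^{-nP_\mu},
\]
evaluated at $y^\pm$. This is a polynomial in $n$ over $\A$.

\smallskip
\emph{Step 2: iterating the jump.} Take new variables $\lambda$ and $q=(q_\mu)$. In $F$ and $G$, substitute for $z_{j\alpha}$ the value at $(\sigma_j,\varphi_j)$ of
\[
\partial^\alpha\Phi^\pm+\lambda\sum_{j(\mu)=j}\epsilon_\mu\sum_{n>0}\frac1n\Bigl(\frac{q_\mu}{q_\mu^\pm}\Bigr)^n\partial^\alpha e^{-nP_\mu}.
\]
For $L$ large, $P_\mu-P_\mu^\pm$ is bounded on the tube. Also, $e^{nP_\mu}\partial^\alpha e^{-nP_\mu}$ is bounded there by a power of $n/\abs t$. So there is $L'$ such that the new system satisfies~\eqref{newton} when $\lambda$ is bounded and all $\abs{q_\mu}\leq\abs t^{L'}$. The value of $G$ at its solution is a bounded holomorphic function
\[
g^\pm(t,\lambda,q)=\sum_\nu g_\nu^\pm(\lambda)q^\nu,\qquad\abs{g_\nu^\pm(\lambda)}\leq C\abs t^{-L'\abs\nu}.
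\]
At $q=0$ the solution is $y^\pm$. Implicit differentiation there shows that $g_\nu\in\F[\lambda]$, and that the coefficient of $\lambda$ in $g$ is
\begin{equation}\label{linear}
\sum_\mu\sum_{n>0}\epsilon_\mu T_\mu(n)\,q_\mu^n/n .
\end{equation}
At $q=q^\pm$ we have substituted $\Phi^\pm+\lambda(\Phi^+-\Phi^-)$. Therefore
\begin{equation}\label{shift}
g^-(t,0,q^-)=0,\qquad g^+(t,\lambda,q^+)=g^-(t,\lambda+1,q^-).
\end{equation}

We compare the monomials $(q^-)^\nu$ on the ray. For $\omega\in\A$, the expansion of $\omega$ shows that $\re\omega^-/\abs{\log r}$ is bounded or tends to $+\infty$ or $-\infty$. Thus either the modulus of the quotient of two monomials lies between powers of $r$, or one monomial is a flat multiple of the other. This divides the multi-indices $\nu$ into totally ordered classes. Increasing $\nu$ in the product order leads to a strictly smaller class. By Dickson's lemma, each class is finite, and each nonempty set of classes has a largest member. For a class $\mathcal C$, put
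\[
b_{\mathcal C}^\pm(\lambda)=\sum_{\nu\in\mathcal C}g_\nu^\pm(\lambda)(q^\pm)^\nu .
\]

Fix $\lambda\in\N$ with $g^-(t,\lambda,q^-)=0$. We claim that $b_{\mathcal C}^+(\lambda)=b_{\mathcal C}^-(\lambda)=0$ for all $\mathcal C$. If not, let $\mathcal C$ be the largest exception. The sums for larger classes vanish as germs, and hence on the whole sector on which $g^-$ is defined. So $-b_{\mathcal C}^-(\lambda)$ is the sum of the terms in smaller classes. Their multi-indices have finitely many minimal elements $\nu^1,\dots,\nu^m$ in the product order, and geometric series give
\[
b_{\mathcal C}^-(\lambda)=O\Bigl(\sum_k\abs t^{-L'\abs{\nu^k}}\bigl|(q^-)^{\nu^k}\bigr|\Bigr)
\]
on a sector. On a disc around $re^{i\theta}$ whose radius is a high power of $r$, each $q_\mu^-$ varies by a bounded factor. Cauchy's inequalities now verify the hypothesis of Proposition~\ref{transfer}, and the claim follows.

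The claim gives $g^+(t,\lambda,q^+)=0$. By~\eqref{shift} and induction, it applies to every $\lambda\in\N$. Each $b_{\mathcal C}^-(\lambda)$ is a polynomial in $\lambda$, and so vanishes identically. We conclude that \emph{at $q=q^-$, the terms of~\eqref{linear} in any one class add up to $0$.}

\smallskip
\emph{Step 3: separating the exponents.} From now on the nodes are evaluated at $\hat y$. Write $\varphi_j=t^{p_j}U_j$ with $U_j(0)>0$, and put
\[
\xi_j=1/\sigma_j,\qquad X_j=(2\Z+1)\xi_j,\qquad\log Y_j=-\xi_j(p_j\ell+\log U_j),\qquad\kappa_j=p_j/s_j .
\]
The exponents at the node $j$ are the
\[
P=2\pi Y_je^{i\pi\psi},\qquad\text{where }\psi=x\mp\tfrac12,\quad x\in X_j,\quad\pi\psi(0)=\kappa_j\theta,
\]
and they have sign $\pm$. Suppose that two exponents satisfy $P'=\rho P$ with $\rho>0$. Taking logarithms and separating real and imaginary coefficients gives $Y'=\rho Y$ and $\psi'-\psi\in2\Z$. Then $\kappa'=\kappa$, so $\psi'=\psi$. In particular, $P$ determines $Y$ and $\psi$. Put $T_P=\sum_{P_\mu=P}\epsilon_\mu T_\mu$. We claim that
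\begin{equation}\label{vanish}
T_P=0\quad\text{whenever }\psi\notin\tfrac12+\Z .
\end{equation}

Let $P_0$ be a counterexample, chosen so that no $P_0/m$ with $m>1$ an integer is one. Consider the exponents $P$ such that $\re(m_PP-P_0)=O(\abs{\log r})$ on the ray for some rational $m_P>0$, necessarily unique. Let $B$ be a common denominator of the $m_P$. For $k\in1+B\N$, Step~2 applied to the class of $e^{-kP_0}$ gives
\[
\sum_{m_P\in\N}\frac1{m_P}T_P^-(km_P)\exp(-km_PP^-)=0 .
\]
This is an exponential polynomial in $(k-1)/B$ over a field of meromorphic germs. So the terms with base $\exp(-BP_0^-)$ add up to $0$ by themselves. They are those with $B(m_PP-P_0)\in2\pi i\Z$.

Suppose that this constant is nonzero for some $P$. By~\eqref{indep}, the series $p_j\xi_j$ is an integer for the nodes of both $P$ and $P_0$. Then $\psi$ and $\psi_0$ are constants, and $Y,Y_0\in\R((t))$. The poles must cancel, so $\kappa=\kappa_0$ and $\psi=\psi_0$. Thus $e^{i\pi\psi_0}(m_PY-Y_0)$ is a nonzero imaginary constant, contrary to $\psi_0\notin\frac12+\Z$.

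Hence the terms in question have $m_PP=P_0$. By the choice of $P_0$, only $P=P_0$ can contribute. So $T_{P_0}(k)=0$ for infinitely many $k$, and~\eqref{vanish} is proved.

\smallskip
\emph{Step 4: leading terms.} Call a node \emph{active} if some $a_{j\alpha}\neq0$. For such a node, let $d_j$ be the largest $\abs\alpha$ that occurs, and put
\[
A_j(Z)=\xi_j^{d_j}\sum_{\abs\alpha=d_j}a_{j\alpha}\varphi_j^{-\alpha_2}Z^{\alpha_1}\in\R((t))[Z]\setminus\{0\}.
\]
The exponent attached to $x\in X_j$ satisfies $\partial_uP=-\xi_jP/\varphi_j$ and $\partial_sP=-\xi_jP\,(\log Y_j+i\pi x)$. So its polynomial is
\[
T_\mu(n)=(nP)^{d_j}A_j(\log Y_j+i\pi x)+\text{terms of lower degree in }n .
\]

Suppose that some high node $j_0$ is active. Put $Y=Y_{j_0}$ and $Z=\log Y$, and note that $Z$ is transcendental over $\C((t))$. Let $x\in\R[[t]]\setminus\Z$ be such that $\theta=\pi(x(0)+\frac12)/\kappa_{j_0}$ is admissible, and put $P=2\pi Ye^{i\pi(x+1/2)}$. By~\eqref{vanish}, $T_P=0$ (trivially so, if $P$ does not occur). Only the active nodes with $Y_j=Y$ contribute to $T_P$, and they have distinct $\xi_j$. The contribution of such a node has degree at most $d_j$ in $n$, and its coefficient of $(nP)^{d_j}$ is
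\begin{equation}\label{symbol}
1_{X_j}(x+1)\,A_j\bigl(Z+i\pi(x+1)\bigr)-1_{X_j}(x)\,A_j(Z+i\pi x).
\end{equation}
If $\xi_j\in\Z$, the node contributes nothing. If $\xi_j\neq\frac12$, put $e_j=\deg A_j$. The coefficient of $Z^{e_j}$ in~\eqref{symbol} is then $B_j(1_{X_j}(x+1)-1_{X_j}(x))$. If $\xi_j=\frac12$, then $\deg A_j\geq1$, because the variables with $\alpha_1=0$ were omitted, and we put $e_j=\deg A_j-1$. The coefficient of $Z^{e_j}$ is then $B_j1_{1/2+\Z}(x)$. In both cases $B_j\in\C((t))$ is nonzero and independent of $x$, and no higher power of $Z$ appears.

In case~(an), every $x\notin\Z$ is allowed. Among the active nodes with $Y_j=Y$ and $\xi_j\notin\Z$, which include $j_0$, take those for which $(d_j,e_j)$ has the lexicographically largest value $(d,e)$. The coefficient of $(nP)^dZ^e$ in $T_P$ gives a relation as in Proposition~\ref{progressions}, with $B_0$ coming from the node with $\xi_j=\frac12$, if there is one. No other $\xi_j$ is the reciprocal of an even integer, since $s_j\in S$. So these $B_j$ vanish, a contradiction.

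In case~($\mathcal G$), we have $s_{j_0}=2$. Take $x=-\xi_{j_0}$, so that $\theta=0$. If the node $j$ contributes, then $\frac12$ is an odd multiple of $1/s_j$, whence $s_j=2$. From $Y_j=Y$ we get $p_j\xi_j=p_{j_0}\xi_{j_0}$, so $\xi_j=\xi_{j_0}$ and $j=j_0$. Finally, $x+1\in X_{j_0}$ only if $\xi_{j_0}=\frac12$. Thus~\eqref{symbol} is nonzero for the only contributing node, again a contradiction.
\end{proof}

We can now pass from formal identities to actual ones.

\begin{proposition}\label{qa}
In both cases, and for every $H_2$ satisfying~\eqref{H2}, each flat $f\in\D_1$ is zero. Hence $\R_\D$ is o-minimal and polynomially bounded.
\end{proposition}

\begin{proof}
By the symmetry $t\mapsto-t$, it is enough to show that $f(t)=0$ for small $t>0$. Let $f$ be a coordinate of the solution of a regular system $Q$. Let $V$ be the smallest real linear subspace that contains the Taylor series of the graph of this solution. The coordinate corresponding to $f$ vanishes on $V$.

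Choose linear coordinates $(t,y_1,\dots,y_N)$ on $V$. The formal curve becomes $(t,\hat y)$, with linearly independent entries. On $V$, the system $Q$ has rank $N$ in $y$ at the origin. Select $N$ equations with invertible Jacobian, and let $y(t)$ be their smooth solution. Its Taylor series is $\hat y$. We show that $y(t)$ also satisfies the other equations for small $t>0$. By uniqueness, the original solution then lies in $V$, and so $f(t)=0$.

First we remove the difference quotients. Consider a derivative of the difference quotient of a germ $h$, composed with a linear map on $V$. If the linear form substituted for $x_k-x_k'$ is nonzero, multiplication by a power of it gives a polynomial combination of derivatives of $h$ composed with linear maps. If the form is zero, we already have a constant multiple of such a derivative. By induction, each equation of $Q$ on $V$, multiplied by a product of nonzero linear forms, is a polynomial in $t$, $y$ and derivatives of generators composed with linear maps. The terms $(\partial^\alpha H_{s_0})(\sigma,0)$ are analytic, and the terms $(\partial_u^kH_2)(2,\varphi)$ are zero. So, for suitable nodes, each equation takes the form $G[H]=0$ with $G\in\mathcal B[z]$ and $G[\hPhi](\hat y)=0$. The multipliers are nonzero at $\hat y$, and hence at $y(t)$ for small $t>0$. The selected equations thus give a tuple $F$ that satisfies~\eqref{system}. Let $G_0$ come from one of the other equations. We must show that $G_0[H](t,y(t))=0$.

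Let $\mathcal T$ be the ring of germs in $(t,y)$ generated by $\mathcal B$ and the $(\partial^\alpha\Phi)(\sigma_j,\varphi_j)$ at low nodes. It is closed under differentiation in $y$. Let $z$ now list the finitely many variables at high nodes that occur in $F$ and $G_0$. Let $h(t,y)$ list the corresponding germs $(\partial^\alpha H_{s_j})(\sigma_j,\varphi_j)$, and let $\Pi$ be the Taylor polynomial of $h$ of degree $2L$. Substituting $z=\Pi+v$, we regard $F$ and $G_0$ as having entries in $\mathcal T[v]$. Put
\[
v(t)=(h-\Pi)(t,y(t))=O(t^{2L+1}),
\]
and let $\mathfrak p$ be the ideal of all $G\in\mathcal T[v]$ such that $G(t,y(t),v(t))$ is flat. Then $G_0\in\mathfrak p$. The determinant $\Delta=\det\partial_yF$, taken with $v$ fixed, is not in $\mathfrak p$, because along the curve it agrees modulo $t^{2L}$ with the determinant in~\eqref{system}.

The derivations
\[
D_k=\Delta\,\partial_{v_k}-\bigl(\operatorname{adj}(\partial_yF)\,\partial_{v_k}F\bigr)\cdot\partial_y
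\]
of $\mathcal T[v]$ annihilate $F$. For $G\in\mathfrak p$, Proposition~\ref{key} says that $\partial_zG=c\,\partial_zF$ at the formal point. Together with the definition of $c$, this gives $dG=c\,dF$ there, as differentials in $(y,z)$, and therefore also in $(y,v)$. Hence $D_k\mathfrak p\subseteq\mathfrak p$.

For small $t>0$ and complex $v$ with $\abs v<t^{2L}$, the system $F$ satisfies~\eqref{newton} on the tube. Let $g(t,v)$ be the value of $G_0$ at its solution. Then $g$ is bounded, and holomorphic in $v$. It is definable in $\RG$ by Proposition~\ref{sums}, since $\Phi=\Phi^0$ at low nodes. For $v=v(t)$ the solution is $y(t)$. Along the solution, differentiation in $v_k$ acts as $D_k/\Delta$. So each $(\partial_v^\beta g)(t,v(t))$ is the value of an element of $\mathfrak p$ divided by a power of $\Delta$, and is flat.

Expand $g$ about $v(t)$ to order $n$. For $\abs v\leq t^{2L+1/2}$, the Taylor polynomial is flat, and the remainder is $O(t^{n/2})$ by Cauchy's inequalities. Thus
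\[
t\mapsto\sup\bigl\{\abs{g(t,v)}:\abs v\leq t^{2L+1/2}\bigr\}
\]
is flat. Being definable in $\RG$, it vanishes for small $t$. In particular, $G_0[H](t,y(t))=g(t,v(t))=0$.

The last assertion follows from~(B) and Proposition~\ref{closure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use case~($\mathcal G$) for~(1) and case~(an) for~(2), with
\[
H_2=\log\bigl(e^{\Phi}+e^{-2\pi/\sqrt u}\bigr).
\]
This satisfies~\eqref{H2} by Proposition~\ref{formula}. The o-minimal structure $\R_\D$ expands $\RG$ in the first case and $\Ran$ in the second. Put
\[
E(s,w)=e^{\Phi(s,w^4)}-1,\qquad E_1=\partial_sE,\qquad E_2=w^3\partial_wE-4\pi E .
\]
The germ of $E$ is in $\D$ at every point of $S\times\R$ other than $(2,0)$. At $(2,0)$, the germ of
\[
E+e^{-2\pi/w^2}=e^{H_2(s,w^4)}-1
\]
is in $\D$. Both $\partial_s$ and $w^3\partial_w-4\pi$ annihilate $e^{-2\pi/w^2}$. So the germs of $E_1$ and $E_2$ are in $\D$ at \emph{every} point of $S\times\R$.

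In case~(an), $S$ is open, so $E_1$ and $E_2$ are locally $\D$. In case~($\mathcal G$), the functions $E_k(2-a^2,w)$ are locally $\D$ for $a^2<2$. In either case, $\R_\D$ defines $E_1$ and $E_2$ on $J\times[0,1]$ for each compact interval $J\subseteq S$, and we may assume that $J$ has interior. On the interior of this box,
\[
\partial_sE=E_1,\qquad\partial_wE=(4\pi E+E_2)/w^3 .
\]
By~(C) and continuity, $\mathcal P(\R_\D)$ defines $E$ on $J\times(0,1)$, and hence also $\Phi$. By Proposition~\ref{formula}, it defines $W_J$. This o-minimal structure does not depend on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
An interval whose closure avoids $2\N+4$ is bounded, so the positive assertions follow from Theorem~\ref{main}.

If the closure of $I$ contains some $s>2$, then $(\rbar,W_I)$ defines $W_s$ by continuity. By~\cite[Theorem~1.4]{MS}, $\Z$ is then definable over $\RG$, and even over $\rbar$ if $s\in2\N+4$. If the closure contains $0$, then $I$ contains an interval $(0,\delta)$. By~\eqref{genus} and the pole of $\zeta$, the discontinuities of $s\mapsto\log W(s,1)$ in $(0,\delta)$ are exactly the reciprocals of integers. So $(\rbar,W_I)$ defines $\Z$.
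\end{proof}

\begin{proof}[Proof of Theorem~\ref{new}]
Let $0<s<2$. Proposition~\ref{sums}(1), with $\sigma=s$, $\varphi=t$ and $\theta=0$, shows that $\RG$ defines $\Phi(s,\cdot)$ near $0$, and so on $(0,1)$ by analyticity. Now apply Proposition~\ref{formula}, which also covers $s=2$.

For the second assertion, use case~($\mathcal G$) with
\[
H_2(s,u)=\Phi(s,u)-\Phi(2,u)+(s-2)e^{-1/u}\sin(1/u).
\]
The function $w\mapsto(\partial_sH_2)(2,w^4)$ is analytic for $w\neq0$, and its germ at $0$ is in $\D$. So $\R_\D$ defines $\partial_s\Phi(2,u)+e^{-1/u}\sin(1/u)$ on $(0,1)$. Suppose that $\mathcal P(\RG)$ defines $W_{(a,2)}$. By Proposition~\ref{formula} and passage to the limit $s\to2$, it defines $\partial_s\Phi(2,u)$ on $(0,1)$. Then the o-minimal structure $\mathcal P(\R_\D)$ defines $e^{-1/u}\sin(1/u)$ on $(0,1)$, which is impossible.
\end{proof}

\section*{Concluding remarks}

Proposition~\ref{qa} also shows that the expansion of $\RG$ by the restrictions of $\Phi$ to $J\times[0,1]$, for all compact intervals $J\subseteq(0,2)$, is polynomially bounded. The Pfaffian system for $E$ is needed only on account of the point $s=2$.

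The exception in~\eqref{vanish} cannot be dropped. At $s=1$, the functional equation of $\Gamma$ is a nontrivial relation between the values of $\hPhi$ at two nodes, so Proposition~\ref{key} is false for low nodes. This is why we use summability for $s<2$ and transcendence only for $s\geq2$.

Theorem~1.3 of~\cite{MS} gives analytic cell decomposition and a levelled theory for $(\RG,(W_s)_{1\leq s\leq2})$. By Theorem~\ref{new}, the same holds with $0<s\leq2$, since the definable sets are unchanged. We have not proved either property, or model completeness, for the structures of Theorem~\ref{main}.

\end{document}
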